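\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BJ}{\mathsf{J}}
\newcommand{\BH}{\mathsf{H}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\av}[1]{\langle #1\rangle_\delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\SNR}{SNR}

\title{A Short Proof of the Signal-to-Noise Estimates for\\
Backpropagation Imaging in Nonlinear Harmonic Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, two backpropagation images of a small nonlinear reflector in a
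weakly random medium are compared. Ammari, Garnier, and Millien found that the
signal-to-noise ratio is proportional to the volume of the reflector at the
fundamental frequency, whereas at the second harmonic it has a lower bound
independent of this volume and of the size of the susceptibility. A short,
self-contained proof of this result is given. It is based on a volume integral
equation and needs no inner expansion, no Green function of the random medium,
and no modulus of continuity of the noise. The second-harmonic bound is
improved, and the error of the first-order approximation is controlled. The
fundamental frequency formula is corrected: its dependence on the size of the
medium is right for one illumination, but becomes logarithmic when all
illuminations are summed.
\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35R60, 78A46}

\section{Introduction}

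A particle with a quadratic susceptibility, lit at frequency $\omega$, radiates
at frequency $2\omega$. Harmonic holography records the amplitude and the phase
of this radiation \cite{PP}. A linear background produces clutter at frequency
$\omega$, but at frequency $2\omega$ it can only distort the signal of the
particle. One therefore expects very small particles to remain visible in the
second-harmonic image.

Ammari, Garnier, and Millien \cite{AGM} quantified this effect in two
dimensions. Their reflector is a disk of radius $\delta$, contrast $\sigma_r$,
and susceptibility $\chi$. It lies in a random medium $\Omega_\mu$ of diameter
$d$, with standard deviation $\sigma_\mu$, correlation length
$l_\mu<2\pi/\omega$, and regularity exponent $\alpha$. Write
$\kappa=(\sigma_r-1)/(\sigma_r+1)$ and $|\chi|=\max|\chi_{kl}|$. Their main
result, Proposition 5.1 in the arXiv version to which we refer throughout,
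concerns the fundamental image $I$ and the second-harmonic image $J$, both
truncated at leading order in $\delta$ and first order in the noise. It reads
\begin{align}
\SNR(I)&\approx\frac{\sqrt2\,\pi^{3/2}|\kappa|\,\omega\delta^2U_I}
{\sigma_\mu l_\mu\sqrt{\omega d}},\label{oldI}\\
\SNR(J)&\ge\frac{\pi|\tr\chi|\;l_\mu^\alpha\max(\omega^\alpha,1)}
{\sqrt{C_1}\,\sigma_\mu|\chi|\sqrt{(\omega d)^{3+2\alpha}+1}},
\qquad C_1=\tfrac49\,2^{37/2}\pi^3e,\label{oldJ}
\end{align}
where $U_I$ is the incident amplitude. The derivation goes through Meyers'
theorem, inner expansions, expansions of the random Green functions, a modulus
of continuity for Gaussian fields, and four separate speckle computations. We
know of no other proof. The linearized treatment of medium noise follows
\cite{AGJK}. Small-volume expansions in variable backgrounds are studied in
\cite{BP}, and second-harmonic imaging under strong wavefront distortion, a
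different regime, in \cite{BLMS}.

Our proof uses three observations. First, on a disk the static volume integral
operator satisfies a cubic equation. It is therefore inverted by a polynomial,
uniformly in $\delta$, and this yields the polarization constant as well.
Second, the field in the reflector is found by freezing the medium at a single
point. The error is governed by a weighted $L^p$ norm of the noise, whose
moments follow from Fubini's theorem. Third, each image is then, to first
order, a constant plus one explicit linear functional of the noise, so there is
only one variance to compute.

The decomposition behind the first observation is due to Friedman and Pasciak
\cite{FP}, and has been applied to small particles in, for instance,
\cite{CGS}. Its explicit form on a disk is classical. The second observation
adapts the usual splitting of the Newtonian potential in Schauder theory
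\cite[Chapter 4]{GT}. No result of \cite{AGM} is used.

We obtain a bound that implies \eqref{oldJ} with the same constant. It has no
factor $l_\mu^\alpha$, and the power $3/2+\alpha$ of $\omega d$ is lowered to
$1$. We also prove it for the untruncated image. Two conditions that are tacit
in \eqref{oldJ}, on the unit of length and on the edge of the medium, are
discussed in Remarks \ref{remJ} and \ref{remedge}. Formula \eqref{oldI} is not
correct as printed, and we prove the formula that replaces it. The dependence on
$\delta,\kappa,\sigma_\mu,l_\mu$ is unchanged, but $U_I$ must be removed and
$\sqrt{\omega d}$ becomes a multiple of $\sqrt{\log\omega d}$. The law
$\sqrt{\omega d}$ is shown to hold for a single illumination.

Section \ref{sec2} fixes the model. The fields are expanded in section
\ref{sec3} and the images in section \ref{sec4}. The main theorem is stated and
proved in section \ref{sec5}. Two elementary lemmas are checked in the
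appendices.

\section{Problem formulation}\label{sec2}

Let $B_t\subset\mathbb R^2$ be the disk of radius $t$ centered at the origin.
The reflector is $B_\delta$, with characteristic function $\one_\delta$ and
contrast $\sigma_r>0$. The real fluctuation $\mu$ vanishes outside an open set
$\Omega_\mu$, and
\[
B_\rho\subset\Omega_\mu\subset B_L,\qquad 0<\rho\le L\le d=\diam\Omega_\mu .
\]
Set $\tau=\sigma_r-1$ and $a=\mu+\tau\one_\delta$. For $\theta\in\mathbb S^1$
the incident wave is $U_0=U_Ie^{i\omega\theta\cdot x}$. In the model of
\cite{AGM}, the total field $U=U_0+u_s$ and the second-harmonic field $v$ solve
\begin{equation}\label{pde}
\nabla\cdot(1+a)\nabla U+\omega^2U=0,\qquad
\Delta v+4\omega^2(1-q)v=f:=\chi(\nabla U,\nabla U)\one_\delta ,
\end{equation}
with $u_s$ and $v$ outgoing. Here $q=\mu$ outside $B_\delta$,
$q=1-\sigma_r^{-1}+\sigma_r^{-2}\mu$ in $B_\delta$, and
$\chi(\xi,\zeta)=\sum\chi_{kl}\xi_k\zeta_l$. We may take $\chi$ symmetric. We
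assume $\tr\chi\ne0$, since \eqref{oldJ} is empty otherwise. A superscript
$\circ$ marks the quantities obtained for $\mu=0$, the reflector being present.

Denote by $\BJ_n$ and $\BH_n$ the Bessel and Hankel functions of the first
kind. Let $G_\omega=\frac i4\BH_0(\omega|y|)$ and
$\Gamma=-\frac1{2\pi}\log|y|$. With $\hat y=y/|y|$ and
$S(\hat y)=2\hat y\hat y^\top-I_2$, we have
$\nabla^2\Gamma=S(\hat y)/(2\pi|y|^2)$ for $y\neq0$. Define the matrices
\[
K=\nabla^2(G_\omega-\Gamma),\qquad
M(y)=\frac1\pi\int_{\mathbb S^1}\theta\theta^\top e^{i\omega\theta\cdot y}d\theta
=\BJ_0(\omega|y|)I_2-\BJ_2(\omega|y|)S(\hat y).
\]
The following bounds, in operator norm, are proved in Appendix \ref{appA}.

\begin{lem}\label{kernels}
With $h(y)=(2/(\pi\omega|y|))^{1/2}$,
\[
|G_\omega|\le\tfrac14h,\qquad \|K\|\le\tfrac5{12}\omega^2h,\qquad
\|M\|\le\tfrac{10}3h,\qquad \|M-I_2\|\le\omega|y|.
\]
\end{lem}

Functions on $B_L$ are extended by zero, and $\|\cdot\|_r$ is the norm of
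$L^r(B_L)$. On $B_L$ we consider the operator
\[
Tg=\nabla\nabla\cdot(G_\omega*g)=-Pg+K*g ,
\]
where $P$ is the orthogonal projection of $L^2(\mathbb R^2;\mathbb C^2)$ onto
gradients. We use three textbook facts \cite{GT,Stein}. The operator $P$, and
hence $T$, is bounded on $L^r$ for $1<r<\infty$. Convolution with $G_\omega$
maps $L^2(B_L)$ boundedly into $H^2(B_L)\subset C^{0,\gamma}(\overline{B_L})$
for $0<\gamma<1$. For $g\in C_c^\infty(B_L)$,
\begin{equation}\label{pv}
Tg(0)=\pv\int\nabla^2G_\omega\,g-\tfrac12g(0).
\end{equation}

\section{Small-volume expansions}\label{sec3}

This section and the next are deterministic. Fix $\alpha\in(0,1]$, and put
$\gamma=\alpha/4$ and $p=2/\gamma\ge8$. With $\mu_0=\mu(0)$, let
\begin{equation}\label{defN}
N=|\mu_0|+\big\||y|^{-\alpha}(\mu-\mu_0)\big\|_p,\qquad
\varepsilon=N(N+\delta^\gamma).
\end{equation}
We assume that $N$ is finite, but not that it is small. Note that
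$\|\mu\|_p\le CN$. We also assume $\sup|\mu|\le\mu_*$ and $\delta\le\delta_*$,
where $\mu_*$ and $\delta_*$ are small constants depending on
$\omega,L,\alpha,\sigma_r$. Constants $C$ and $O(\cdot)$ never depend on $\mu$,
$\delta$, or $\theta$. We write $\av g$ for the root mean square of $g$ over
$B_\delta$.

\subsection{Fundamental frequency problem}

Let $E=\nabla U$ and $E_0=\nabla U_0$. The first equation in \eqref{pde}, with
its radiation condition, means that $u_s=\nabla\cdot G_\omega*(aE)$. It is thus
equivalent to
\begin{equation}\label{LS}
E=E_0+T(aE)\quad\text{in }L^2(B_L).
\end{equation}
The shape of the reflector enters through the next lemma, proved in Appendix
\ref{appB}.

\begin{lem}\label{disk}
The operator $\Pi g=P(\one_\delta g)|_{B_\delta}$ on $L^2(B_\delta)$ satisfies
$\Pi(\Pi-\frac12)(\Pi-1)=0$, and $\Pi b=b/2$ for every constant vector $b$.
\end{lem}

For $s$ near $1$, the numbers $s$, $s+\tau/2$, $s+\tau$ are bounded away from
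zero. So $(s+\tau\Pi)^{-1}$ is a quadratic polynomial in $\Pi$ with bounded
coefficients, and it is bounded on $L^r(B_\delta)$, $2\le r\le p$, uniformly in
$s$ and $\delta$. Consequently
$(1+\tau P\one_\delta)^{-1}=1-\tau P\one_\delta(1+\tau\Pi)^{-1}\one_\delta$ is
uniformly bounded on $L^r(B_L)$. By Lemma \ref{kernels} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{Ksmall}
\|K*(\one_\delta g)\|_\infty\le C\delta^{1/2}\|\one_\delta g\|_2 .
\end{equation}
A Neumann series now shows that $A:=1-\tau T\one_\delta$ and $A-T\mu$ have
uniformly bounded inverses on $L^r(B_L)$. Hence \eqref{LS} has a unique
solution, and $\|E\|_p\le C$. From $(A-T\mu)\nabla u_s=T(aE_0)$ and
$u_s=\nabla\cdot G_\omega*(aE)$ we get
\begin{equation}\label{born}
\|u_s\|_{W^{1,p}(B_L)}\le C\|a\|_p\le C(N+\delta^\gamma).
\end{equation}

We next show that, apart from a local term, the medium acts on the reflector as
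a uniform field.

\begin{lem}\label{freeze}
For $w\in W^{1,p}(B_L)$ let $\Lambda w=T(\mu\nabla w)+\mu_0\nabla w$. There is a
constant vector $\lambda(w)$ such that
\[
|\lambda(w)|+\delta^{-\gamma}\av{\Lambda w-\lambda(w)}\le CN\|w\|_{W^{1,p}} .
\]
For smooth $w$,
$\lambda(w)=\frac12\mu_0\nabla w(0)+\pv\int\mu\,\nabla^2G_\omega\nabla w$.
\end{lem}

\begin{proof}
Fix $\eta\in C_c^\infty(B_L)$ equal to $1$ on $B_{L/2}$, and write
\[
\mu\nabla w=g+\mu_0\nabla(\eta w),\qquad
g=(\mu-\mu_0)\nabla w+\mu_0\nabla((1-\eta)w).
\]
Since $T\nabla(\eta w)=-\nabla(\eta w)-\omega^2G_\omega*\nabla(\eta w)$, we have
$\Lambda w=Tg+\psi$ on $B_\delta$, where
$\psi=-\mu_0\omega^2G_\omega*\nabla(\eta w)$ has $C^{0,\gamma}$ norm at most
$CN\|w\|_{W^{1,p}}$.

The function $|y|^{\alpha-1-\gamma}=|y|^{3\gamma-1}$ is in $L^r(B_L)$ for
$1/r=1/2-2/p$. H\"older's inequality with exponents $p,p,r$ therefore gives
$n:=\||y|^{-1-\gamma}g\|_2\le CN\|w\|_{W^{1,p}}$. By the Cauchy--Schwarz
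inequality,
\[
\int_{|y|<t}|y|^{-2}|g|\le Ct^\gamma n,\qquad
\int_{|y|>t}|y|^{-3}|g|\le Ct^{\gamma-1}n .
\]
Recall that $|\nabla^jG_\omega|\le C|y|^{-j}$ on $B_{2L}$ for $j=2,3$. Thus
$b=\int\nabla^2G_\omega\,g$ converges and $|b|\le Cn$. Let $g_1=g\one_{2\delta}$
and $g_2=g-g_1$. For $x\in B_\delta$, each of
\[
\av{Tg_1}\le C\delta^{-1}\|g_1\|_2,\qquad |Tg_2(x)-Tg_2(0)|,\qquad |Tg_2(0)-b|
\]
is at most $C\delta^\gamma n$. The estimate follows with $\lambda(w)=b+\psi(0)$.
For the last assertion, apply \eqref{pv} to $\nabla(\eta w)$.
\end{proof}

\begin{proposition}\label{inner}
Let $e_0=i\omega U_I\theta$ and
$e_1=(\kappa-\frac12)\mu_0e_0+\pv\int\mu\,\nabla^2G_\omega E_0$. Then
$|e_1|\le CN$ and
\[
\av{E^\circ-(1-\kappa)e_0}\le C\delta,\qquad
\av{E-E^\circ-(1-\kappa)e_1}\le C\varepsilon .
\]
\end{proposition}

\begin{proof}
Let $A_\delta=1-\tau\one_\delta T\one_\delta$, acting on $L^2(B_\delta)$. By
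\eqref{Ksmall}, $A_\delta=1+\tau\Pi+O(\delta)$, so $A_\delta+\mu_0$ has a
uniformly bounded inverse. As $(1+\tau/2)(1-\kappa)=1$, Lemma \ref{disk} gives,
for constant $b$,
\begin{equation}\label{const}
\av{(A_\delta+\mu_0)^{-1}b-(1-\kappa)b}\le C(|\mu_0|+\delta)|b| .
\end{equation}
On $B_\delta$, equation \eqref{LS} reads $(A_\delta+\mu_0)E=E_0+\Lambda U$. For
$\mu=0$ this is $A_\delta E^\circ=e_0+O(\delta)$, which proves the first
estimate. Subtracting the two equations and using Lemma \ref{freeze} and
\eqref{born}, we find, in the norm $\av\cdot$,
\[
(A_\delta+\mu_0)(E-E^\circ)=\Lambda U_0+\Lambda u_s-\mu_0E^\circ
=\lambda(U_0)-(1-\kappa)\mu_0e_0+O(\varepsilon).
\]
The constant vector on the right is $e_1$, and it is $O(N)$. Apply
\eqref{const}.
\end{proof}

\subsection{Second-harmonic problem}

The second equation in \eqref{pde} means that $v=-G_{2\omega}*\phi$, where
$\phi=f+4\omega^2qv$. Since $f\in L^2$ and $\|q\|_2\le C(\mu_*+\delta_*)$, it is
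uniquely solved by a Neumann series in $C^{0,\gamma}(\overline{B_L})$. Any
measurement of $v$ outside $\overline{B_L}$ is an integral of $\phi$ against a
smooth function.

\begin{proposition}\label{shg}
For a fixed smooth function $Q$ on $\overline{B_L}$,
\begin{align*}
\int Q\phi^\circ&=\pi\delta^2(1-\kappa)^2\big[\chi(e_0,e_0)Q(0)+O(\delta)\big],\\
\int Q(\phi-\phi^\circ)&=\pi\delta^2(1-\kappa)^2\Big[2\chi(e_0,e_1)Q(0)
-4\omega^2\chi(e_0,e_0)\int\mu\,G_{2\omega}Q+O(\varepsilon+N^4)\Big].
\end{align*}
\end{proposition}

\begin{proof}
Let $\Phi$ solve $\Phi=Q-4\omega^2G_{2\omega}*(q\Phi)$, by the same Neumann
series. Since $G_{2\omega}$ is even,
$\int Q\phi=\int\Phi(\phi-4\omega^2qv)=\int_{B_\delta}\Phi f$. We have
\[
\Phi-\Phi^\circ=-4\omega^2G_{2\omega}*
\big((q-q^\circ)\Phi^\circ+q(\Phi-\Phi^\circ)\big),
\]
together with $\|q^\circ\|_2\le C\delta$, $\|q-q^\circ\|_2\le CN$, and
$\|q-q^\circ-\mu\|_2\le C\|\one_\delta\mu\|_2\le CN\delta^\gamma$. Hence, in
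$C^{0,\gamma}(\overline{B_L})$,
\[
\Phi=O(1),\quad \Phi^\circ=Q+O(\delta),\quad \Phi-\Phi^\circ=O(N),\quad
\Phi-\Phi^\circ=-4\omega^2G_{2\omega}*(\mu Q)+O(\varepsilon).
\]
On $B_\delta$ the last convolution equals $\int\mu\,G_{2\omega}Q$ up to
$O(N\delta^\gamma)$. Since $\chi$ is bilinear, Proposition \ref{inner} gives
\[
f^\circ=(1-\kappa)^2\chi(e_0,e_0)+O(\delta),\qquad
f-f^\circ=2(1-\kappa)^2\chi(e_0,e_1)+O(\varepsilon+N^4),
\]
the errors being measured by their mean modulus over $B_\delta$. Now integrate
$\Phi^\circ f^\circ$ and
$\Phi f-\Phi^\circ f^\circ=\Phi(f-f^\circ)+(\Phi-\Phi^\circ)f^\circ$ over
$B_\delta$.
\end{proof}

\section{Imaging functionals}\label{sec4}

The signal-to-noise ratios of \cite{AGM} are those of the images at the
position of the reflector, in the limit of distant receivers. These values are
$I=\int_{\mathbb S^1}I_\theta\,d\theta$ and
$J=\int_{\mathbb S^1}J_\theta\,d\theta$, where
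\[
I_\theta=\lim_{R\to\infty}\frac1{i\omega}\int_{\partial B_R}
\theta\cdot\overline{\nabla_zG_\omega(x-z)}\big|_{z=0}\,u_s(x)\,d\sigma(x),\qquad
J_\theta=\lim_{R\to\infty}\int_{\partial B_R}\overline{G_{2\omega}}\,v\,d\sigma .
\]
For bounded $y$ we have
$G_\omega(x-y)=(8\pi\omega|x|)^{-1/2}e^{i\omega|x|+i\pi/4}
(e^{-i\omega\hat x\cdot y}+O(|x|^{-1}))$,
and this expansion may be differentiated in $y$. Inserting it in the integral
representations of $u_s$ and $v$ gives
\begin{equation}\label{IJ}
I_\theta=\frac i8\int a\,\theta\cdot ME,\qquad
J_\theta=-\frac1{8\omega}\int\BJ_0(2\omega|y|)\,\phi(y)\,dy .
\end{equation}

\subsection{The fundamental frequency case}

Introduce the kernels
\begin{equation}\label{defk}
k_\theta(y)=e^{i\omega\theta\cdot y}\,\theta\cdot M(y)\theta,\qquad
k(y)=\frac1{2\pi}\int_{\mathbb S^1}k_\theta\,d\theta=\frac12\tr M^2
=(\BJ_0^2+\BJ_2^2)(\omega|y|).
\end{equation}
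By \eqref{IJ},
\begin{equation}\label{Idiff}
I_\theta-I_\theta^\circ=\frac i8\int\theta\cdot
M\big(\mu E+\tau\one_\delta(E-E^\circ)\big).
\end{equation}
By \eqref{born}, replacing $\mu E$ with $\mu E_0$ costs $O(\varepsilon)$. By
Proposition \ref{inner}, the integral over $B_\delta$ is
$O(\delta^2(N+\varepsilon))=O(\varepsilon)$. The same proposition evaluates
$I_\theta^\circ$, because $\tau(1-\kappa)=2\kappa$. Thus
\begin{equation}\label{expI}
I_\theta^\circ=-\frac{\omega U_I}8\big(2\pi\kappa\delta^2+O(\delta^3)\big),\qquad
I_\theta-I_\theta^\circ=-\frac{\omega U_I}8\int\mu k_\theta+O(\varepsilon).
\end{equation}
The first-order images are therefore
\[
I_\theta^{(1)}=-\frac{\omega U_I}8\Big(2\pi\kappa\delta^2+\int\mu k_\theta\Big),
\qquad
I^{(1)}=-\frac{\pi\omega U_I}4\Big(2\pi\kappa\delta^2+\int\mu k\Big).
\]
For the expectation we need a slightly different form. Since
$E-E^\circ=A^{-1}T(\mu E)$, the right side of \eqref{Idiff} equals
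$\ell(\mu E)$, where $\ell$ is a uniformly bounded linear form on $L^2$ that
does not depend on $\mu$. Moreover
$\|\mu(E-E^\circ)\|_2\le C\|\mu\|_4\|\mu E\|_4\le CN^2$, as $p\ge8$. Hence
\begin{equation}\label{meanI}
I_\theta-I_\theta^\circ=\ell(\mu E^\circ)+O(N^2).
\end{equation}

\subsection{Second-harmonic backpropagation}

Apply Proposition \ref{shg} with $Q=\BJ_0(2\omega|y|)$ and integrate in
$\theta$, using the definition of $M$ and
$\int\chi(\theta,\theta)d\theta=\pi\tr\chi$. With
$J_*=\frac{\pi^2}8(1-\kappa)^2\omega\delta^2U_I^2\tr\chi$, we obtain
\begin{equation}\label{expJ}
J^\circ=J_*(1+O(\delta)),\qquad J-J^\circ=J_*\big(X+O(\varepsilon+N^4)\big),
\end{equation}
where
\begin{equation}\label{defX}
X=(2\kappa-1)\mu_0+\frac2{\tr\chi}\,\pv\int\mu\tr(\chi\nabla^2G_\omega M)
-4\omega^2\int\mu\,G_{2\omega}\,\BJ_0(2\omega|y|).
\end{equation}
The first-order image is $J^{(1)}=J_*(1+X)$. The factor $(1-\kappa)^2$ and the
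local term in $X$ do not appear in \cite{AGM}. Observe that $X$ does not depend
on $\delta$ or $U_I$, and is unchanged when $\chi$ is multiplied by a scalar.

\section{Statistical analysis}\label{sec5}

For a complex random variable $Z$, let $\sd Z=(\E|Z-\E Z|^2)^{1/2}$ and
$\SNR(Z)=|\E Z|/\sd Z$. We begin with the main result. Its hypotheses (H1) and
(H2) are spelled out in section \ref{assump}.

\begin{thm}\label{main}
Assume {\rm(H1)}, and let $V=\sigma_\mu^{-2}\,\E|\int\mu k|^2$.
\begin{enumerate}
\item[\rm(i)] We have $\SNR(I^{(1)})=2\pi|\kappa|\delta^2/(\sigma_\mu\sqrt V)$.
Assume also {\rm(H2)}. As $\omega l_\mu\to0$ and $\omega d\to\infty$ with
$L/\rho$ bounded,
\begin{equation}\label{newI}
\SNR(I^{(1)})=(1+o(1))\,
\frac{\pi^{3/2}|\kappa|\,\omega\delta^2}{\sigma_\mu l_\mu\sqrt{3\log(\omega d)}} .
\end{equation}
If $c\ge0$ in {\rm(H2)}, this holds up to constant factors whenever
$\omega l_\mu\le2\pi$, $\omega\rho\ge2$, and $L/\rho$ is bounded. For one
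illumination and $\Omega_\mu=B_L$, as $\omega l_\mu\to0$ and
$\omega d\to\infty$,
\begin{equation}\label{newI1}
\SNR(I_\theta^{(1)})=(1+o(1))\,
\frac{\sqrt{8/3}\;\pi|\kappa|\,\omega\delta^2}{\sigma_\mu l_\mu\sqrt{\omega d}} .
\end{equation}
\item[\rm(ii)] For all values of the parameters,
\begin{equation}\label{newJ}
\SNR(J^{(1)})=\frac1{\sd X}\ge
\frac{|\tr\chi|}{\sigma_\mu|\chi|\,\big(12+46\,\omega L+6\log(L/\rho)\big)} .
\end{equation}
\item[\rm(iii)] Suppose $\sup|\mu|\le\mu_*$. For $\sigma_\mu$ and $\delta$ small,
with no relation between them, the exact images satisfy
\begin{align*}
\SNR(I)&=\frac{2\pi|\kappa|\delta^2+O(\delta^3+\sigma_\mu^2)}
{\sigma_\mu\big(\sqrt V+O(\sigma_\mu+\delta^\gamma)\big)},&
\SNR(J)&=\frac{1+O(\sigma_\mu+\delta)}
{\sd X+O\big(\sigma_\mu(\sigma_\mu+\delta^\gamma)\big)} .
\end{align*}
The first formula also holds for $I_\theta$, with $k_\theta$ in place of $k$. In
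particular, the lower bound in \eqref{newJ} holds for $J$ with $13$ in place of
$12$. The constants and smallness thresholds depend only on
$\omega,L,\rho,\alpha,\sigma_r$, $|\chi|/|\tr\chi|$, and the constant $C_0$ in
{\rm(H1)}.
\end{enumerate}
\end{thm}

Parts (i) and (ii) concern the same truncation as \cite{AGM}, and part (iii)
justifies that truncation. As long as $V$ stays away from zero, (iii) gives
$\SNR(I)/\SNR(J)=O(\delta^2+\sigma_\mu^2)$. In this sense the second-harmonic
image is the more stable one.

\subsection{Assumptions on the random process}\label{assump}

\begin{enumerate}
\item[(H1)] $\mu=m\one_{\Omega_\mu}$, where $m$ is a real, jointly measurable,
centered, stationary field with variance $\sigma_\mu^2>0$, and
\[
\|m(0)\|_{L^p(\mathbb P)}\le C_0\sigma_\mu,\qquad
\|m(y)-m(0)\|_{L^p(\mathbb P)}\le C_0\sigma_\mu|y|^\alpha .
\]
\item[(H2)] $\E[m(y)m(0)]=\sigma_\mu^2c(y/l_\mu)$ for a fixed
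$c\in L^1(\mathbb R^2)$ with $\int c=1$.
\end{enumerate}
Hypothesis (H2) is the normalization of $l_\mu$ under which \eqref{oldI} is
derived. Hypothesis (H1) covers the model $m=F(z)$ of \cite{AGM}. There $F$ is
odd and $1$-Lipschitz, and $z$ is a centered stationary Gaussian field of
variance $s^2$ with $\E|z(y)-z(0)|^2\le2s^2(|y|/l_\mu)^{2\alpha}$. Indeed,
Gaussian moments give both bounds with $s$ in place of $\sigma_\mu$, and
$\sigma_\mu/s\to|F'(0)|$ as $s\to0$. This limit is $1$ for $F=\arctan$, and
\cite{AGM} identifies $s$ with $\sigma_\mu$.

By Fubini's theorem, (H1) implies
\begin{equation}\label{moment}
\E N^p\le C\sigma_\mu^p .
\end{equation}
By Bochner's theorem, the covariance of $m/\sigma_\mu$ is the Fourier transform
of a probability measure $\nu$. So for $\varphi\in L^1(\mathbb R^2)$,
\begin{equation}\label{bochner}
\sd\int m\varphi=\sigma_\mu\|\hat\varphi\|_{L^2(\nu)}
\le\sigma_\mu\sup|\hat\varphi|\le\sigma_\mu\|\varphi\|_{L^1}.
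\end{equation}

\subsection{Standard backpropagation}

We prove (i). Its first formula holds because $\mu$ is centered. In this
subsection $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$. Put
$V(\varphi)=\sigma_\mu^{-2}\E|\int m\varphi|^2$. By (H2),
\begin{equation}\label{var}
\frac{V(\varphi)}{l_\mu^2}
=\int c(\zeta)\,\mathrm{Re}\!\int\varphi(y+l_\mu\zeta)\overline{\varphi(y)}\,dy\,d\zeta
=\|\varphi\|^2-\frac12\int c(\zeta)\|\varphi(\cdot+l_\mu\zeta)-\varphi\|^2d\zeta .
\end{equation}
In particular, $V(\varphi)^{1/2}$ is a seminorm bounded by $Cl_\mu\|\varphi\|$.

Recall that $\BJ_n(t)=(2/\pi t)^{1/2}\cos(t-n\pi/2-\pi/4)+O(t^{-3/2})$, and that
$\cos^2$ and $\cos^4$ have means $1/2$ and $3/8$. For $\omega L\ge2$,
\eqref{defk} gives
\begin{align}
\|\one_Lk\|^2&=\frac{2\pi}{\omega^2}\int_0^{\omega L}(\BJ_0^2+\BJ_2^2)^2\,t\,dt
=\frac{12\log(\omega L)+O(1)}{\pi\omega^2},\label{normk}\\
\|\one_Lk_\theta\|^2&=\frac{2\pi}{\omega^2}\int_0^{\omega L}
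(\BJ_0^2+\tfrac12\BJ_2^2)\,t\,dt=\frac{3\omega L+O(\log\omega L)}{\omega^2}.
\label{normk1}
\end{align}

Let $\varphi$ be $\one_Lk$ or $\one_Lk_\theta$. We claim that
\begin{equation}\label{shift}
\|\varphi(\cdot+x)-\varphi\|^2\le C\min(1,\omega|x|)\,\|\varphi\|^2 ,
\end{equation}
with $C$ absolute. It suffices to treat $\omega|x|\le1$. We have
$|k|+|\nabla k|/\omega\le C(1+\omega|y|)^{-1}$, and the same bound for
$k_\theta$ with exponent $-1/2$. By \eqref{normk} and \eqref{normk1}, it follows
that $\|\nabla\varphi\|_{L^2(B_L)}\le C\omega\|\varphi\|$ and that
$|\varphi|\le C\|\varphi\|/L$ outside $B_{L/2}$. The points $y$ with both $y$
and $y+x$ in $B_L$ thus contribute at most $C\omega^2|x|^2\|\varphi\|^2$. Those
with exactly one of the two in $B_L$ form a set of area at most $CL|x|$, and
contribute at most $C|x|L^{-1}\|\varphi\|^2$. This proves \eqref{shift}.

By \eqref{var}, \eqref{shift}, and dominated convergence,
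$V(\varphi)=(1+o(1))l_\mu^2\|\varphi\|^2$ as $\omega l_\mu\to0$, uniformly in
$\omega L\ge2$. With \eqref{normk1} and $d=2L$, this is \eqref{newI1}. For
general $\Omega_\mu$, \eqref{normk} gives
$\|(\one_L-\one_{\Omega_\mu})k\|\le\|(\one_L-\one_\rho)k\|=O(1/\omega)$. Hence
$\sqrt V=V(\one_Lk)^{1/2}+O(l_\mu/\omega)$, and \eqref{newI} follows.

Finally, let $c\ge0$ and $\omega l_\mu\le2\pi$. Then
$V\le l_\mu^2\|\one_Lk\|^2$. Since $k\ge0$, we also have $V\ge V(\one_\rho k)$,
and we may restrict the first $\zeta$-integral in \eqref{var} to a small fixed
disk. There, by \eqref{shift}, the inner integral is at least
$\frac12\|\one_\rho k\|^2$. As $c$ is continuous and $c(0)=1$, we get
$V\ge C^{-1}l_\mu^2\|\one_\rho k\|^2$. This completes the proof of (i).

\begin{rem}
The amplitude $U_I$ cannot occur in $\SNR(I)$, since $I$ is linear in $U_I$. The
other discrepancy between \eqref{oldI} and \eqref{newI} arises in
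\cite[\S5.2.2]{AGM}, where a product of two integrals over $\mathbb S^1$ is
written as a single integral. This suppresses the cancellations between
illuminations, which make $k$ decay like $|y|^{-1}$ whereas $k_\theta$ decays
like $|y|^{-1/2}$.
\end{rem}

\subsection{Second-harmonic backpropagation}

We prove (ii). The variable $X$ is centered, so $\SNR(J^{(1)})=1/\sd X$. Write
\[
\nabla^2G_\omega M=\nabla^2\Gamma+W,\qquad W=\nabla^2\Gamma\,(M-I_2)+KM .
\]
Lemma \ref{kernels} gives
$\|W(y)\|\le(\frac12+\frac{25}9)\,\omega/(\pi|y|)$ and
$4\omega^2|G_{2\omega}\BJ_0(2\omega|y|)|\le\omega/(\pi|y|)$. Hence
\[
\int_{B_L}\|W\|\le7\omega L,\qquad
4\omega^2\int_{B_L}|G_{2\omega}\BJ_0(2\omega|y|)|\le2\omega L,\qquad
\int_{B_L\setminus B_\rho}\|\nabla^2\Gamma\|=\log(L/\rho).
\]
Only the principal value over $B_\rho$ remains, and there $\mu=m$. For
$0<t<\rho$ and $\xi\neq0$,
\[
\int_{t<|y|<\rho}e^{i\xi\cdot y}\,\nabla^2\Gamma(y)\,dy
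=-S(\hat\xi)\int_{t|\xi|}^{\rho|\xi|}\frac{\BJ_2(s)}s\,ds
=S(\hat\xi)\Big[\frac{\BJ_1(s)}s\Big]_{t|\xi|}^{\rho|\xi|}.
\]
This matrix has norm at most $1$, because $|\BJ_1(s)|\le s/2$. For $\xi=0$ the
integral vanishes.

We now apply \eqref{bochner} to these four pieces of \eqref{defX}, letting
$t\to0$ by Fatou's lemma. Using $|2\kappa-1|\le3$, and
$|\tr(\chi Y)|\le3|\chi|\,\|Y\|$ for any $2\times2$ matrix $Y$, we obtain
\[
\frac{\sd X}{\sigma_\mu}\le3+2\omega L
+\frac{6|\chi|}{|\tr\chi|}\big(1+\log(L/\rho)+7\omega L\big).
\]
Since $|\tr\chi|\le2|\chi|$, this is \eqref{newJ}.

\begin{rem}[Deduction of \eqref{oldJ}]\label{remJ}
Choose the unit of length so that $\omega\ge1$. Let $\omega l_\mu\le2\pi$ and
$\rho\ge10^{-6}\min(L,1/\omega)$. Then
\[
13+46\,\omega L+6\log(L/\rho)\le148\max(1,\omega d).
\]
On the other hand, $(\omega l_\mu)^\alpha\le2\pi$ and $\sqrt{C_1}>3700$, so the
right side of \eqref{oldJ} is at most
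$|\tr\chi|/(187\sigma_\mu|\chi|\max(1,\omega d))$. Thus \eqref{oldJ} holds for
$J^{(1)}$, and for $J$ in the setting of (iii). Some choice of unit is
necessary. Multiplying all lengths, including the wavelength, by $t$ leaves the
law of $X$ unchanged, whereas the right side of \eqref{oldJ} tends to infinity
with $t$.
\end{rem}

\begin{rem}[The edge of the medium]\label{remedge}
The term $\log(L/\rho)$ reflects the jump of $\mu$ across
$\partial\Omega_\mu$: the integral of $\nabla^2\Gamma$ over
$\Omega_\mu\setminus B_\rho$ diverges logarithmically when the reflector
approaches a right-angled corner. In \cite{AGM} the regularity of $\mu$ is used
across the edge, as if there were no jump. Under that reading no condition on
$\rho$ is needed. Indeed, suppose that $\mu$ is centered, with
$\E\mu(y)^2\le\sigma_\mu^2$ and
$\E|\mu(y)-\mu_0|^2\le2\sigma_\mu^2(|y|/l_\mu)^{2\alpha}$ on all of $B_L$. Write
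the principal value as $\int_{B_L}(\mu-\mu_0)\nabla^2\Gamma$ and use Minkowski's
inequality instead of \eqref{bochner}. Then $1+\log(L/\rho)$ is replaced by
$\sqrt2\,\alpha^{-1}(L/l_\mu)^\alpha$. For $\omega\ge1$ and
$\omega l_\mu\le2\pi$, this gives \eqref{oldJ} for $J^{(1)}$ at every position
of the reflector, with a constant depending only on $\alpha$.
\end{rem}

\subsection{Signal-to-noise ratios of the exact images}

We prove (iii). By \eqref{moment} and $p\ge8$, for $\sigma_\mu\le1$,
\[
\|\varepsilon+N^4\|_{L^2(\mathbb P)}\le C\sigma_\mu(\sigma_\mu+\delta^\gamma).
\]
The quantities $I_\theta^\circ$ and $J^\circ$ are deterministic. So \eqref{expI}
and \eqref{expJ} give the two standard deviations, and \eqref{expJ} gives
$\E J=J_*(1+O(\sigma_\mu+\delta))$. The term $\ell(\mu E^\circ)$ in
\eqref{meanI} is centered, whence $\E I_\theta=I_\theta^\circ+O(\sigma_\mu^2)$,
uniformly in $\theta$. Taking quotients proves the two formulas. The bound with
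$13$ in place of $12$ then follows from (ii). \qed

\section{Concluding remarks}

The comparison of the two images comes down to the expansions \eqref{expI} and
\eqref{expJ}. At frequency $\omega$ the noise $\int\mu k$ is added to a signal
of size $\delta^2$. At frequency $2\omega$ the signal is multiplied by $1+X$, so
the volume and the size of the susceptibility cancel from the ratio. The
thresholds in Theorem \ref{main}(iii) depend on $\omega L$, and the theorem makes
no claim about strongly scattering media, for which we refer to \cite{BLMS}.
Measurement noise, which \cite{AGM} treats separately from its main result, has
not been considered.

\appendix

\section{Proof of Lemma \ref{kernels}}\label{appA}

Let $t=\omega|y|$. The function $t|\BH_0(t)|^2$ increases to $2/\pi$
\cite[\S13.74]{Watson}, so $|\BH_0|\le h$. We have $\BH_2=2\BH_1/t-\BH_0$,
$(t\BH_1)'=t\BH_0$, and $t\BH_1\to-2i/\pi$ as $t\to0$. Therefore
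\[
\widetilde\BH_2(t):=\BH_2(t)+\frac{4i}{\pi t^2}
=\frac2{t^2}\int_0^ts\BH_0(s)\,ds-\BH_0(t),\qquad |\widetilde\BH_2|\le\tfrac73h .
\]
Differentiation gives
$\nabla^2G_\omega=\frac{i\omega^2}8(\BH_2S-\BH_0I_2)$, so
$K=\frac{i\omega^2}8(\widetilde\BH_2S-\BH_0I_2)$. Also $M$ is the real part of
$\BH_0I_2-\widetilde\BH_2S$. As $\|S\|=1$, the first three bounds follow. The
fourth follows from $|e^{i\omega\theta\cdot y}-1|\le\omega|y|$ and
$\frac1\pi\int\theta\theta^\top d\theta=I_2$. \qed

\section{Proof of Lemma \ref{disk}}\label{appB}

By scaling, take $\delta=1$. We have $\Pi=1$ on $\nabla C_c^\infty(B_1)$ and
$\Pi=0$ on $\nabla^\perp C_c^\infty(B_1)$. A field orthogonal to both spaces has
zero divergence and zero curl, so it is the gradient of a harmonic function. It
is then an orthogonal sum of fields $\nabla u$, with $u$ a homogeneous harmonic
polynomial of degree $n\ge1$.

For such $u$, let $w=u/2$ in $B_1$ and $w(x)=u(x/|x|^2)/2$ outside. Then $w$ is
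continuous and $\nabla w\in L^2(\mathbb R^2)$. The field
$\one_{B_1}\nabla u-\nabla w$ is divergence free on each side of the unit
circle, and its normal component equals $nu/2$ on both sides. Hence
$P(\one_{B_1}\nabla u)=\nabla w$, that is, $\Pi\nabla u=\frac12\nabla u$. This
proves the cubic identity, and the case $n=1$ gives $\Pi b=b/2$. \qed

\end{document}
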